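\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dS}{\mathbf{dS}^2}
\newcommand{\Falpha}{\mathcal{F}_\alpha}
\newcommand{\Fbeta}{\mathcal{F}_\beta}
\newcommand{\Lsp}{\mathcal{L}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Sh}{\widehat{S}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\title[Timelike marked length spectrum in any genus]{Rigidity of the timelike marked length spectrum of singular de-Sitter surfaces of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 57M50, 53C24, 53C22}
\keywords{Lorentzian surfaces, singular de-Sitter surfaces, marked length spectrum}

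\begin{document}

\begin{abstract}
We prove that closed singular de-Sitter surfaces with minimal lightlike foliations are determined up to isotopy by their timelike marked length spectrum, whatever their genus and whatever the number and the angles of their singularities. We also show, in every genus, that this fails without minimality, and that it fails in variable positive curvature. The Lorentzian analog of the Otal--Croke theorem is thus false.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{singular de-Sitter surface} is a closed surface with a Lorentzian metric of curvature $1$ outside of finitely many cone points. Its timelike geodesics diverge exponentially, like the geodesics of a negatively curved Riemannian surface. By a theorem of Otal and Croke \cite{Ota90,Cro90}, a surface of the latter kind is determined by its \emph{marked length spectrum}, and this remains true in the presence of cone points of large angle \cite{HP97,BL18,Con18}.

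Mion-Mouton introduced the \emph{timelike} marked length spectrum in \cite{MM26}, and proved a rigidity theorem for tori with one singularity: among class A structures of given area, the lengths of two timelike classes of intersection number one determine the structure. He left three cases open: \emph{higher genus}, \emph{several singularities}, and \emph{variable curvature of constant sign}. We prove rigidity in the first two cases when the lightlike foliations are minimal (Theorem \ref{thmA}), and show that minimality cannot be dropped (Theorem \ref{thmC}). In the third case rigidity is false (Theorem \ref{thmB}).

\subsection{De-Sitter surfaces and their lightlike foliations}
The two lightlike directions of a de-Sitter surface define two foliations $\Falpha$ and $\Fbeta$. At a cone point of \emph{degree} $k\geq1$, each of them has $2k$ prongs. The points of degree one are the \emph{standard singularities} of \cite{BBS11,MM24}. The others, which are unavoidable in genus at least two, are called \emph{saddles}. Precise definitions are given in Paragraph \ref{par-structures}.

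We say that a structure is \emph{minimal} if every leaf of $\Falpha$ and of $\Fbeta$, taken in the complement of the singularities, is dense. This is the class for which the uniformization problem is solved in \cite{MM24} on tori with one singularity. Such tori exist for every area and every pair of distinct irrational asymptotic directions \cite[Theorem B]{MM24}, and their branched covers give minimal structures in every genus. Birkhoff sections of geodesic flows of hyperbolic surfaces \cite{Fri83} are another natural source, since the space of oriented hyperbolic geodesics is the de-Sitter space.

\subsection{Timelike marked length spectrum and its rigidity}
Let $g$ be a singular de-Sitter structure on a closed surface $S$, and $\Sigma_1$ be its set of standard singularities. A free homotopy class $\mathsf{a}$ of $S\setminus\Sigma_1$ is \emph{timelike} if it contains a closed future timelike curve, which may pass through saddles. Timelike geodesics maximize length, so we set
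\[
 \Lsp^g(\mathsf{a})=\sup\{L^g(\sigma)\mid \sigma\in\mathsf{a}\text{ is future timelike}\}.
\]
The map $\Lsp^g$, defined on the timelike classes, is the \emph{timelike marked length spectrum} of $g$. An equality $\Lsp^{g_1}=\Lsp^{g_2}$ includes the equality of the domains.

The standard singularities belong to the marking, so that curves passing on different sides of one of them are distinguished. The saddles do not. If $g$ has only saddles, $\Lsp^g$ is just a function on conjugacy classes of $\pi_1(S)$.

\begin{theoremintro}\label{thmA}
Let $g_1$ and $g_2$ be two minimal singular de-Sitter structures on a closed oriented surface $S$, with the same, possibly empty, set $\Sigma_1$ of standard singularities. If $\Lsp^{g_1}=\Lsp^{g_2}$, then there is an isometry from $g_1$ to $g_2$ which is isotopic to the identity relative to $\Sigma_1$.
\end{theoremintro}

Nothing is assumed on the areas, on the cone angles, or on the number, degrees and positions of the saddles. No arithmetic condition is put on the foliations, and the timelike geodesics need not be complete. In particular we use no rigidity result for the foliations themselves. For the related problem of circle maps with several breaks, such a result is obtained in \cite{GGY26} for small breaks and bounded combinatorics.

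\subsection{Isospectral deformations}
Metrics of variable positive curvature are the Lorentzian counterpart, proposed in \cite{MM26}, of Riemannian metrics of negative curvature. Their spectrum is defined as above, and it is not rigid, even close to a minimal de-Sitter structure.

\begin{theoremintro}\label{thmB}
Let $g$ be a singular de-Sitter structure having a simple closed spacelike geodesic that avoids the singularities. Then $g$ is a $\mathcal{C}^\infty$-limit of metrics which coincide with $g$ near the singularities, have positive non-constant curvature, and have the same area and the same timelike marked length spectrum as $g$. They are minimal if $g$ is.

This applies to every minimal de-Sitter torus with one singularity, and to some minimal structure with one singularity in each higher genus.
\end{theoremintro}

In constant curvature, Theorem \ref{thmA} fails without minimality. It even fails for structures with the two causal properties below, which are the analog in any genus of the class A condition (compare \cite{Suh12}).

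\begin{theoremintro}\label{thmC}
In every genus at least one, there is a one-parameter family of pairwise non-isometric singular de-Sitter structures with the same timelike marked length spectrum. In each of them, any point is joined to any other by a future causal curve, and some closed one-form is positive on future causal vectors. None of them has a closed timelike geodesic avoiding the singularities.
\end{theoremintro}

The last assertion shows that closed timelike geodesics in the sense of \cite{MM26}, whose existence in higher genus is asked about there, may fail to exist.

\subsection{Methods and perspectives}
The Riemannian proofs rely on the finiteness of the Liouville measure and on the possibility of reversing a geodesic. Both are lost here. We keep from the theory of cone metrics \cite{DLR10,BL18} the idea of concatenating saddle connections into closed geodesics. As all of them point to the future, this only gives the time separations between singular points up to a \emph{shift}: the time at each singular point may be reset by an unknown constant. Theorem \ref{thmC} shows that this ambiguity does occur.

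The main step is to remove the shift in the minimal case. The two structures induce a monotone correspondence $h$ between the timelike directions at each singular point. Where $h$ is differentiable, we compute $h'$ in two ways, from thin triangles of two shapes. The results force $h'\geq1$, whether the geodesics involved are complete or not. Lebesgue's differentiation theorem then shows that $h$ preserves angles.

The deformation in Theorem \ref{thmB} is Zoll's odd deformation of the round sphere \cite{Zol03}, whose de-Sitter version was studied by Mounoud and Suhr \cite{MS16}. What is new is its use for the length spectrum, and the existence of the required spacelike geodesic.

Theorem \ref{thmA} uses the whole spectrum, and it does not contain the theorem of \cite{MM26}, which needs two lengths and covers non-minimal tori. We do not know whether $\Sigma_1$ can be omitted from the marking, nor whether every isospectral deformation of a minimal structure is of Zoll type.

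\subsection{Organization of the paper}
Section \ref{sec-surfaces} contains the definitions. Section \ref{sec-geodesics} describes the timelike geodesics of a minimal structure. Theorem \ref{thmA} is proved in Section \ref{sec-rigidity}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec-deformations}.

\section{Singular de-Sitter surfaces}\label{sec-surfaces}

\subsection{De-Sitter space}
Let $\dS=\{z\in\R^{1,2}\mid\langle z,z\rangle=1\}$, with the action of $G=\mathrm{SO}^0(1,2)$. Isometries always preserve the orientation and the time-orientation. We draw the future upwards, the $\alpha$-lines going up to the right and the $\beta$-lines up to the left, and we orient both towards the future. An $\alpha$-line and a $\beta$-line meet at most once.

The future timelike directions at a point are parametrized by their \emph{rapidity} $\varphi\in\R$. It is defined up to an additive constant and increases towards the right. The unit vector of rapidity $\varphi$ is denoted by $e(\varphi)$, and the \emph{angle} between two directions is the distance between their rapidities. The rapidity of a timelike segment at either endpoint is that of its future-directed tangent.

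The \emph{projective chart centred at $p$} is the map $z\mapsto z/\langle z,p\rangle-p$ from $\{\langle z,p\rangle>0\}$ to $\mathrm{T}_p\dS$. Its domain contains the causal future and past of $p$. It sends geodesics to straight lines, and $\exp_p(t\,e(\varphi))$ to $\tanh(t)\,e(\varphi)$.

\subsubsection{Timelike triangles}
Consider a triangle $(x,m,y)$ whose sides $[x,m]$, $[m,y]$, $[x,y]$ are future timelike, of lengths $a,b,c$. Its \emph{defect} $d=c-a-b$ is positive. Let $A,B,\omega$ be the angles between the future-directed sides at $x,y,m$ respectively. The laws of cosines
\begin{align*}
 \cosh b&=\cosh a\cosh c-\sinh a\sinh c\cosh A,\\
 \cosh c&=\cosh a\cosh b+\sinh a\sinh b\cosh\omega
\end{align*}
can be rewritten as
\begin{align}
 \sinh^2(A/2)\,\sinh a\sinh c&=\sinh(d/2)\sinh(b+d/2),\label{eq-source}\\
 \cosh^2(\omega/2)\,\sinh a\sinh b&=\sinh(a+d/2)\sinh(b+d/2).\label{eq-middle}
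\end{align}
The angles determine the sides, through the dual law of cosines and the law of sines:
\begin{equation}\label{eq-AAA}
 \cosh\omega=\cosh A\cosh B+\sinh A\sinh B\cosh c,\qquad
 \frac{\sinh a}{\sinh B}=\frac{\sinh b}{\sinh A}=\frac{\sinh c}{\sinh\omega}.
\end{equation}
The Gau{\ss}-Bonnet formula \cite{BN84} reads
\begin{equation}\label{eq-GB}
 \omega=A+B+\mathrm{area}.
\end{equation}

\subsection{Singular de-Sitter structures}\label{par-structures}
The lightlike lines through a point $o\in\dS$ cut a small neighbourhood of $o$ into four closed \emph{quadrants}: future, left, past and right. Take $k$ copies of each, and glue them in this cyclic order along their lightlike sides by elements of the stabilizer of $o$. The resulting disc is a \emph{cone of degree $k$}. The holonomy around its centre is a boost, whose parameter is the \emph{cone angle}.

\begin{definition}
A \emph{singular de-Sitter structure} on a closed connected oriented surface $S$ is a $(G,\dS)$-structure on the complement of a finite set $\Sigma$, each point of which has a neighbourhood isometric to a neighbourhood of the centre of a cone.
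\end{definition}

The set $\Sigma$ is not empty by Gau{\ss}-Bonnet, and $\sum_{p\in\Sigma}(k_p-1)=2\,\mathrm{genus}(S)-2$ by Poincar\'e-Hopf. A curve is \emph{causal} if both lightlike coordinates are non-decreasing along it. It is \emph{timelike} if it is piecewise smooth with future timelike velocity. At a singular point, such a curve arrives through a past quadrant and may leave through any future quadrant. A \emph{saddle connection} is a geodesic segment which meets $\Sigma$ exactly at its ends, and a \emph{separatrix} is a lightlike leaf with an end in $\Sigma$.

A past quadrant $P$ and a future quadrant $F$ are \emph{left-adjacent} (respectively \emph{right-adjacent}) if they both border the same left (respectively right) quadrant $Q$. We then develop $P\cup Q\cup F$ in $\dS$, which allows us to compare rapidities in $P$ and in $F$. Consider two causal geodesic segments, one arriving through $P$ with rapidity $\varphi$ and one leaving through $F$ with rapidity $\psi$. They form a \emph{convex corner} if their angle on the side of $Q$ is less than $\pi$ in a projective chart. This means that
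\begin{equation}\label{eq-convex}
 \psi<\varphi\ \text{ if $Q$ is a left quadrant},\qquad \psi>\varphi\ \text{ if $Q$ is a right quadrant}.
\end{equation}
A corner between non-adjacent quadrants is never called convex. Cutting a convex corner strictly increases the length, by the reverse triangle inequality.

\subsection{Flat model of a minimal structure}\label{par-flat}
Assume that $g$ is minimal. It has then no lightlike saddle connection. Averaging along long segments of leaves gives a transverse invariant measure for each lightlike foliation. Such a measure has no atom and has full support, since all leaves are dense. Integrating the two measures gives a translation structure on $S$, with local coordinates $(u,v)$, whose horizontal and vertical foliations are $\Falpha$ and $\Fbeta$. We call it a \emph{flat model} of $g$.

The causal curves of $g$ are those along which $u$ and $v$ are non-decreasing. A curve along which both increase strictly is homotopic to a timelike one. We also recall that a linear foliation of a translation surface without saddle connection is minimal \cite{Kea75}. Hence a finite cover of a minimal structure, branched only over $\Sigma$, is minimal.

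\section{Timelike geodesics of minimal de-Sitter surfaces}\label{sec-geodesics}

\emph{In this section, $g$ is minimal and all its singularities are saddles.} We work in the universal cover $\St$ of $S$, with deck group $\Gamma$, and call \emph{vertices} the lifts of the singular points. We write $x\leq y$ if a causal curve goes from $x$ to $y$, and $x<y$ if moreover $x\neq y$. Every statement has a time-reversed version, which we use freely.

\subsection{Maximizing curves}
The coordinates $u$ and $v$ of a flat model are global functions on $\St$. The increase of $u+v$ along a causal curve is its length for the norm $|du|+|dv|$. Causal curves are therefore injective, the inextendible ones leave every compact set, and those from $x$ to $y$ form a compact family.

By upper semicontinuity of the length (the Avez--Seifert argument, see \cite[Appendix A]{MM24} for cone points), one of these curves has maximal length $\tau(x,y)$. It is a \emph{chain}, that is, a causal curve made of geodesic segments and broken only at vertices. We have $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ whenever $x\leq y\leq z$. A chain between two vertices consists of timelike saddle connections, and \emph{in Sections \ref{sec-geodesics} and \ref{sec-rigidity} all saddle connections are understood to be timelike}.

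A \emph{lens} is a closed disc bounded by two causal curves, its \emph{sides}, which go from a \emph{source} to a \emph{sink} and meet only there. Two causal curves with the same endpoints pass through their common points in the same order, so they differ by a union of lenses.

\begin{lemma}\label{lem-lens}
\begin{enumerate}
\item Two causal curves leaving a vertex through different future quadrants never meet again.
\item A lens has no vertex in its interior. At a vertex of a side, other than the source and the sink, the lens contains exactly one spacelike quadrant.
\item A lens with piecewise geodesic sides embeds isometrically in $\dS$, onto a polygon of the projective chart centred at its source.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise they bound a lens whose source is this vertex $p$, and whose corner at $p$ contains a past quadrant. An inextendible past causal curve starting in this quadrant has to leave the lens. It cannot meet the boundary, where $u+v\geq(u+v)(p)$. This is a contradiction.

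(2) A past causal curve starting from a point $m$ of the lens, inside the lens, can be continued up to the boundary and then along it to the source. By (1), at most one past quadrant at a vertex $m$ contains such a curve. The same holds for future quadrants. Both claims follow, since a saddle has at least two quadrants of each kind.

(3) By (2) the lens has a developing map $\delta$. By the proof of (2) its image lies in the causal future of the image of the source, where there are global lightlike coordinates $(\xi,\zeta)$. The function $(\xi+\zeta)\circ\delta$ is a submersion and increases strictly along both sides. Each of its level sets is thus a single arc from one side to the other, along which $(\xi-\zeta)\circ\delta$ is strictly monotone. Hence $\delta$ is injective.
\end{proof}

\begin{lemma}\label{lem-max}
A chain is maximizing if and only if it has no convex corner. For $x\leq y$ there is a unique maximizing curve from $x$ to $y$, denoted by $[x,y]$.
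\end{lemma}
\begin{proof}
A maximizing chain has no convex corner, so it suffices to show that two chains without convex corners and with the same endpoints coincide. If not, they bound a lens, which is a planar polygon by Lemma \ref{lem-lens}. A polygon has at least three angles less than $\pi$. One of them is neither at the source nor at the sink, and by Lemma \ref{lem-lens}(2) it is a convex corner of one of the chains.
\end{proof}

\begin{lemma}\label{lem-closed}
Let $\gamma\in\Gamma$, and let $\sigma$ be a bi-infinite $\gamma$-invariant chain without convex corner, passing through a vertex $p<\gamma p$. Then $\Lsp^g(\gamma)=\tau(p,\gamma p)$.
\end{lemma}
\begin{proof}
Let $\sigma'$ be a $\gamma$-invariant timelike line, with period of length $L'$. We claim that some point $x\in\sigma'$ satisfies $\gamma^{-j}p\leq x\leq\gamma^jp$ for some $j$. This is clear if $\sigma'$ meets $\sigma$. Otherwise the two lines bound a strip with compact quotient under $\gamma$. On this strip $u$ and $v$ are proper, and both increase strictly along $\sigma'$. From a regular point $x\in\sigma'$, one future lightlike ray enters the strip, and we continue it through vertices along the same foliation. Since $u$ or $v$ is constant along it, it leaves the strip through $\sigma$. The same holds in the past, which proves the claim.

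By Lemma \ref{lem-max}, we get $nL'\leq\tau(\gamma^{-j}p,\gamma^{n+j}p)=(n+2j)\,\tau(p,\gamma p)$ for all $n$. Hence $L'\leq\tau(p,\gamma p)$, and $\sigma$ itself gives the equality.
\end{proof}

\subsection{Triangles}
By uniqueness, two maximizing curves with a common endpoint either do not meet again, or coincide from this endpoint up to the next vertex or to the end of one of them. A \emph{triangle} is a triple of vertices $x<m<y$ such that $[x,m]$, $[m,y]$ and $[x,y]$ are saddle connections. These three segments bound a lens, which is isometric to a timelike triangle of $\dS$.

More generally, suppose that a lens is bounded by two geodesic segments with a common endpoint $m$ and by the maximizing curve joining their other endpoints. We call it a \emph{pseudo-triangle with apex $m$}. This polygon can have angles less than $\pi$ only at $m$ and at the two other endpoints, so it has exactly these three. It is therefore contained in the straight triangle which they span, its third side is concave, and each vertex inside this third side is joined to $m$ by a straight segment through the interior of the polygon.

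\begin{lemma}\label{lem-fan}
Let $[m,y]$ and $[m,y']$ be saddle connections with $m<y<y'$, and let $y=y_0,y_1,\dots,y_n=y'$ be the vertices of $[y,y']$. Then each $(m,y_i,y_{i+1})$ is a triangle, and the rapidities at $m$ of the $[m,y_i]$ are strictly monotone.
\end{lemma}
\begin{proof}
The three curves bound a pseudo-triangle whose apex $m$ is its source. The straight segments from $m$ to the $y_i$ lie in the corner at $m$, so they are timelike, and they occur in this order.
\end{proof}

\begin{lemma}\label{lem-thin}
Let $[x_n,m]$ and $[m,y_n]$ be saddle connections through fixed left-adjacent quadrants at $m$, whose rapidities $\varphi_n>\psi_n$ both tend to $\varphi_0$. For large $n$ there is a triangle $(x_n',m,y_n')$ through the same quadrants, with $x_n\leq x_n'$ and $y_n'\leq y_n$, whose rapidities at $m$ satisfy
\[
 \varphi_n'\geq\varphi_n,\qquad\psi_n'\leq\psi_n,\qquad \varphi'_n\to\varphi_0,\qquad\psi'_n\to\varphi_0 .
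\]
If $x_n=p$ for all $n$, then $x_n'=p$ for large $n$.
\end{lemma}
\begin{proof}
The corner at $m$ is convex, so $[x_n,y_n]$ avoids $m$ and bounds with the two saddle connections a pseudo-triangle with apex $m$. In the projective chart centred at $m$, this pseudo-triangle lies in the convex hull of $-e(\varphi_n)$, $0$ and $e(\psi_n)$. This hull converges to the segment between $\pm e(\varphi_0)$.

The vertices of $[x_n,y_n]$ are joined to $m$ by straight segments, so they stay outside of a fixed neighbourhood of $0$. For large $n$, each of them is thus joined to $m$ by a past or a future saddle connection, with rapidity uniformly close to $\varphi_0$. Let $x_n'$ be the last one in the past of $m$, and $y_n'$ be the next one. The inequalities on rapidities hold because both lie in the corner at $m$.

If $x_n=p$, then $[x_n',m]$ is no longer than $[p,m]$, and its direction tends to that of $[p,m]$. It is therefore contained in an arbitrarily small neighbourhood of $[p,m]$, and $x'_n=p$ for large $n$.
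\end{proof}

\subsection{Approximation of geodesic rays by saddle connections}
A \emph{regular ray} from a vertex $m$ is a maximal unit speed future timelike geodesic $r\colon[0,T)\to\St$ with $r(0)=m$ which meets no other vertex. Its \emph{lifetime} $T$ may be finite. It is inextendible as a causal curve, so $u+v\to\infty$ along $r$.

\begin{definition}
A sequence of vertices $(y_j)$ \emph{shadows} $r$ if the $[m,y_j]$ are saddle connections whose initial directions tend to that of $r$, and if each $y_j$ lies in the causal past of some point of $r$.
\end{definition}

\begin{lemma}\label{lem-shadow}
If $(y_j)$ shadows $r$, then $\tau(m,y_j)\to T$. If $(z_j)$ also shadows $r$, then for each $i$ we have $z_i<y_j$ for all large $j$.
\end{lemma}
\begin{proof}
If $y_j\leq r(s)$, then $\tau(m,y_j)\leq\tau(m,r(s))=s<T$. Fix $t<t'<T$. The geodesics from $m$ with direction close to that of $r$ are close to $r$ on $[0,t']$ and meet no vertex there. For large $j$, the segment $[m,y_j]$ is thus longer than $t'$ and enters the timelike future of $r(t)$. Both claims follow.
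\end{proof}

The next lemma is the main use of minimality.

\begin{lemma}\label{lem-approx}
Every regular ray is shadowed by a sequence of vertices whose directions all lie strictly on the same side of the ray. In particular, the rapidities of saddle connections are dense in each timelike quadrant.
\end{lemma}
\begin{proof}
Up to symmetry, we may assume that $u\to\infty$ along $r$. Fix $t_0\in(0,T)$. For $s>t_0$ and $t\in[t_0,s]$, consider the future $\alpha$-segment from $r(t)$ which stops at the level $u=u(r(s))$. For $s$ close to $t_0$, these segments contain no vertex and fill a region bounded on the right by a $\beta$-segment ending at $r(s)$.

Since the past $\alpha$-separatrices are dense, some future $\alpha$-ray issued from $r((t_0,T))$ ends at a vertex. As $u\to\infty$, there is thus a first $s$ for which the region contains a vertex $w$, and $w$ lies on its $\beta$-side. We get an $\alpha$-segment from some $r(t)$, $t\geq t_0$, to $w$, and a $\beta$-segment from $w$ to $r(s)$, which bound a lens with $r([t,s])$.

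The segment $r([0,t])$, the $\alpha$-segment from $r(t)$ to $w$, and $[m,w]$ bound a pseudo-triangle with apex $r(t)$, on the right of $r$. Let $y$ be the vertex following $m$ on $[m,w]$. Then $y\leq w\leq r(s)$, and $[m,y]$ is a saddle connection starting strictly on the right of $r$.

Develop the pseudo-triangle and the lens together in $\dS$, and denote by $\bar r$ and $\bar w$ the images of $r$ and $w$. The direction of $[m,y]$ lies between those of $\bar r$ and of $\bar w$, and $\bar r(t_0)\leq\bar w\leq\bar r(s)$. Let $\varphi_0$ be the rapidity of $r$. In the projective chart centred at $\bar r(0)$, the set of points in the future of $\bar r(t_0)$ and in the past of a point of $\bar r([0,T))$ shrinks to $\tanh(T)\,e(\varphi_0)$ as $t_0\to T$. This holds for $T$ finite or infinite. The rapidity of $[m,y]$ therefore tends to $\varphi_0$ as $t_0\to T$.
\end{proof}

\section{Rigidity of the timelike marked length spectrum}\label{sec-rigidity}

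This section is devoted to the proof of Theorem \ref{thmA}. In Steps 1 to 5 we assume that $\Sigma_1$ is empty, so that $S$ has genus at least two and Section \ref{sec-geodesics} applies to $g_1$ and $g_2$. The general case is deduced in Step 6.

\medskip
\noindent\textbf{Step 1.} \emph{Up to isotopy, $g_1$ and $g_2$ have a common flat model.}

We use two classical results on measured foliations. If two of them have zero geometric intersection number and one of them is minimal without saddle connection, then the other is a transverse measure on the same foliation \cite[Theorem 1.12]{Ree81}. A quadratic differential is determined up to isotopy by the classes of its horizontal and vertical measured foliations \cite[Theorem 3.1]{GM91}.

Let $(u_i,v_i)$ be a flat model of $g_i$. For $\varepsilon>0$, the leaves of $dv_1-\varepsilon\,du_1$ have positive slope. Perturb this closed form, affinely on the triangles of a triangulation, so that its periods relative to the singular points become rational. The regular leaves keep a positive slope and become closed. Hence $dv_1$ is a limit of weighted multicurves $\sigma_n$ whose components lie in $g_1$-timelike classes. The convergence holds both among measured foliations and, through Poincar\'e duality, in homology.

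These classes are also $g_2$-timelike, so they have representatives along which $v_2$ increases. Therefore $i(\sigma_n,dv_2)=\int_{\sigma_n}dv_2$, and in the limit
\[
 i(dv_1,dv_2)=[dv_2]\smile[dv_1].
\]
Exchanging the indices preserves the left-hand side and changes the sign of the right-hand side. Thus $i(dv_1,dv_2)=0$, and likewise $i(du_1,du_2)=0$.

By the first result, we can choose the flat model of $g_1$ so that its measured foliations are equivalent to those of $(u_2,v_2)$. By the second one, a homeomorphism isotopic to the identity sends $(du_1,dv_1)$ to $\pm(du_2,dv_2)$. The sign is $+$, because $du_i+dv_i$ is positive on the common timelike classes.

We pull $g_2$ back by this homeomorphism. The two structures now have the same vertices, quadrants, lightlike foliations and causal relation. It remains to show that $g_1=g_2$. We denote by $\tau_1$ and $\tau_2$ their time separations.

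\medskip
\noindent\textbf{Step 2.} \emph{There is a $\Gamma$-invariant function $\chi$ on the vertices such that}
\begin{equation}\label{eq-shift}
 \tau_2(p,q)-\tau_1(p,q)=\chi(q)-\chi(p)\qquad\text{\emph{for all vertices $p<q$}.}
\end{equation}

By Lemma \ref{lem-lens}(1), all causal curves from $p$ to $q$ leave through the same future quadrant $F$ and arrive through the same past quadrant $P$. We call $(F,P)$, taken modulo $\Gamma$ in each factor, the \emph{type} of $(p,q)$.

\emph{In each type there are pairs $(p,q)$ for which $[p,q]$ has arbitrarily large initial and final rapidities, for both metrics at once.} Indeed, in $S$, the $\alpha$-separatrix bounding $F$ is dense, so it crosses the $\beta$-side of $P$ arbitrarily close to the singular point. This gives a pair of type $(F,P)$ with $v(q)-v(p)$ arbitrarily small. On the other hand, along a saddle connection whose initial or final rapidity is at most $R$, the function $v$ increases by at least some $\varepsilon(R)>0$, already in a fixed neighbourhood of the corresponding endpoint. This proves the claim. We call such pairs \emph{connectors}.

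Denote by $P^+$ the future quadrant which is left-adjacent to $P$, and by $F^-$ the past quadrant which is right-adjacent to $F$. Fix a pair of type $(F,P)$. By \eqref{eq-convex}, no convex corner is created, for either metric, when it is followed by a connector leaving through $P^+$ or preceded by a connector arriving through $F^-$, provided that the rapidities of the connector are large enough.

Set $\Delta=\tau_2-\tau_1$. Follow a pair $(p,q)$ of type $(F,P)$ by a connector of type $(P^+,F^-)$, which ends at $\gamma p$ for some $\gamma\in\Gamma$. Lemma \ref{lem-closed} gives
\[
 \Lsp^{g_i}(\gamma)=\tau_i(p,q)+\tau_i(q,\gamma p),\qquad i=1,2,
\]
hence $\Delta(p,q)=-\Delta(q,\gamma p)$. Two pairs of the same type can be closed up by translates of the same connector. So $\Delta(p,q)$ depends only on the type, and we write it $U(F,P)$.

Both $\tau_1$ and $\tau_2$ are additive along the concatenations above, by Lemma \ref{lem-max}. Applying this once for left-adjacent and once for right-adjacent quadrants, we obtain
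\[
 U(F',P')=U(F',P)+U(F,P')
\]
for all $F'$ and $P'$, whenever $P$ and $F$ are adjacent. Fix $F'$ and put $\chi(P)=U(F',P)$. Then $U(F,P')=\chi(P')-\chi(P)$ for each of the two past quadrants $P$ adjacent to $F$. So $\chi$ has the same value on these two, and hence on all the past quadrants at a vertex. This proves \eqref{eq-shift}. Note that $\chi$ takes finitely many values.

\medskip
\noindent\textbf{Step 3.} \emph{The correspondence between directions.}

By \eqref{eq-shift}, the quantity $\tau_i(x,y)-\tau_i(x,m)-\tau_i(m,y)$ does not depend on $i$, for any vertices $x<m<y$. By Lemma \ref{lem-max}, it vanishes if and only if $m\in[x,y]$. The two structures therefore have the same pairs of vertices joined by saddle connections, the same convex corners and the same triangles, and each triangle has the same defect for both.

Let $\Sh$ be the universal cover of $S\setminus\Sigma$, completed by one vertex for each lifted puncture. Let $\delta_1,\delta_2\colon\Sh\to\dS$ be developing maps of $g_1$ and $g_2$. Around a vertex $m$ of $\Sh$ lies a bi-infinite sequence of quadrants, and $\delta_i$ defines rapidities in all the timelike ones at once. We identify these quadrants with their projections to $\St$.

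\emph{There is an increasing homeomorphism $h\colon\R\to\R$, depending on $m$, which sends the $g_1$-rapidity of every saddle connection at $m$ to its $g_2$-rapidity.} Indeed, let $P$ and $F$ be left-adjacent. For an incoming and an outgoing saddle connection, the inequality $\psi<\varphi$ expresses that they form a convex corner, so it holds for $g_1$ if and only if it holds for $g_2$. Rapidities of saddle connections are dense in $P$ and in $F$ for both metrics, by Lemma \ref{lem-approx}. Inserting a direction of one quadrant between two directions of the other, we see that the correspondence is increasing in each of $P$ and $F$. It extends to increasing homeomorphisms $h_P$ and $h_F$, and the same inequalities give $h_P=h_F$. The argument is identical for right-adjacent quadrants, which proves the claim.

\medskip
\noindent\textbf{Step 4.} \emph{The homeomorphism $h$ is a translation.}

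Let $\varphi_0$ be a point where $h$ has a finite derivative $\lambda$, and which is not the $g_1$-rapidity of a saddle connection in any quadrant at $m$. Almost every $\varphi_0$ is of this kind. We prove that $\lambda\geq1$.

In each timelike quadrant, $\varphi_0$ defines a regular $g_1$-ray $r$, future or past, of lifetime $T$. Say that $r$ is a future ray and that $(y_j)$ shadows it. By Lemma \ref{lem-shadow} and the monotonicity of $\tau_2(m,\cdot)$ for the causal order, $\tau_2(m,y_j)$ has a limit $T'\in(0,\infty]$ which does not depend on the shadowing sequence. By \eqref{eq-shift}, $T'$ is finite if and only if $T$ is. In that case $\chi(y_j)-\chi(m)=T'-T$ for large $j$, since $\chi$ takes finitely many values.

\smallskip
\emph{First computation: if $T$ is finite, then}
\begin{equation}\label{eq-first}
 \lambda=\frac{\sinh T}{\sinh T'}.
\end{equation}
Take the sequence given by Lemma \ref{lem-approx}. Extract from it a subsequence with $y_j<y_{j+1}$ and with strictly monotone rapidities $\psi_j$, and insert the vertices of the chains $[y_j,y_{j+1}]$. By Lemma \ref{lem-fan}, the new sequence still shadows $r$ with strictly monotone rapidities, and each $(m,y_j,y_{j+1})$ is a triangle.

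For large $j$ we have $\chi(y_j)=\chi(y_{j+1})$. The side $[y_j,y_{j+1}]$ has then the same length for both metrics, and so the right-hand side of \eqref{eq-source} is the same for both. The two other sides have lengths tending to $T$ for $g_1$ and to $T'$ for $g_2$, and the angle at $m$ tends to zero for both. Hence
\[
 \frac{h(\psi_{j+1})-h(\psi_j)}{\psi_{j+1}-\psi_j}\longrightarrow\frac{\sinh T}{\sinh T'}.
\]
The denominators all have the same sign. Summing over $j\geq J$ and letting $J\to\infty$ gives \eqref{eq-first}. The same holds for past rays.

\smallskip
\emph{Second computation.} Choose a future quadrant $F$ and its ray $r_+$ of rapidity $\varphi_0$. Let $(y_n)$ be the sequence of Lemma \ref{lem-approx}. Up to exchanging left and right, its rapidities satisfy $\psi_n<\varphi_0$. Let $P$ be left-adjacent to $F$, with ray $r_-$ of rapidity $\varphi_0$. Denote by $T_\pm$ and $T'_\pm$ the numbers attached to $r_\pm$. We claim that
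\begin{equation}\label{eq-second}
 \lambda^2=\frac{\coth T'_-+\coth T'_+}{\coth T_-+\coth T_+},
\end{equation}
where $\coth\infty=1$.

Choose a sequence $(x_n)$ shadowing $r_-$ whose rapidities satisfy $|\varphi_n-\varphi_0|\leq\frac12(\varphi_0-\psi_n)$. Then $\varphi_n>\psi_n$, and Lemma \ref{lem-thin} provides triangles $(x'_n,m,y'_n)$. Since $x_n\leq x_n'$ and $y'_n\leq y_n$, the sequences $(x'_n)$ and $(y'_n)$ shadow $r_-$ and $r_+$. The angles of these triangles at $m$ are
\[
 \omega_{1,n}=\varphi'_n-\psi'_n\ \text{ for $g_1$},\qquad \omega_{2,n}=h(\varphi'_n)-h(\psi'_n)\ \text{ for $g_2$}.
\]
We have $\varphi_0-\psi'_n>0$ and $\varphi'_n-\varphi_0\geq-\frac12(\varphi_0-\psi'_n)$. It follows that
\[
 |\varphi'_n-\varphi_0|+|\psi'_n-\varphi_0|\leq3\,\omega_{1,n},
\]
so the differentiability of $h$ at $\varphi_0$ yields $\omega_{2,n}/\omega_{1,n}\to\lambda$.

On the other hand, \eqref{eq-middle} can be written as
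\[
 \sinh^2\frac{\omega}{2}=\sinh\frac d2\left[(\coth a+\coth b)\cosh\frac d2+(1+\coth a\coth b)\sinh\frac d2\right].
\]
The defect $d_n$ of our triangle is the same for both metrics, and this formula shows that $d_n\to0$ and that
\[
 \omega_{1,n}^2\sim2d_n(\coth T_-+\coth T_+),\qquad \omega_{2,n}^2\sim2d_n(\coth T'_-+\coth T'_+).
\]
This proves \eqref{eq-second}, and in particular $\lambda>0$.

\smallskip
\emph{Comparison.} Assume by contradiction that $\lambda<1$. For either of the rays $r_\pm$, if $T$ is finite then \eqref{eq-first} gives $T'>T$ and
\[
 \coth T'=\lambda\,\frac{\cosh T'}{\sinh T}\geq\lambda\coth T .
\]
If $T$ is infinite, the inequality $\coth T'\geq\lambda\coth T$ holds as well, since it reads $1\geq\lambda$. By \eqref{eq-second} we get $\lambda^2\geq\lambda$, which is absurd.

Thus $h'\geq1$ almost everywhere. Since $h$ is increasing, Lebesgue's theorem gives
\[
 h(\varphi)-h(\psi)\geq\int_\psi^\varphi h'\geq\varphi-\psi\qquad\text{for }\psi<\varphi.
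\]
Exchanging $g_1$ and $g_2$ gives the same inequality for $h^{-1}$. So $h$ is a translation.

\medskip
\noindent\textbf{Step 5.} \emph{The two structures coincide.}

By Step 4, each triangle has the same angles for $g_1$ and $g_2$. By \eqref{eq-AAA}, it has the same side lengths. Every saddle connection $[p,m]$ is a side of a triangle: apply Lemma \ref{lem-thin} with $x_n=p$, the $y_n$ being provided by the density of directions. Hence every saddle connection has the same length for both metrics.

Corresponding saddle connections of $g_1$ and $g_2$ differ by lenses which contain no vertex but their ends. They therefore lift to $\Sh$ with the same endpoints and through the same quadrants. This defines a graph on the vertices of $\Sh$. As lengths and angles agree, for each vertex $m$ of $\Sh$ there is $\rho_m\in G$ such that $\delta_2=\rho_m\circ\delta_1$ at $m$ and at all its neighbours. An element of $G$ fixing two timelike related points is trivial, so $\rho_m=\rho_{m'}$ for neighbours $m$ and $m'$.

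The graph is connected. Indeed, two vertices of $\Sh$ are joined by a zigzag of future and past causal arcs through regular points. At each turning point, the density of separatrices lets us extend the incoming arc up to a vertex and come back along the extension. We may thus assume that the arcs join vertices and contain no other vertex. In $\St$, such an arc and the maximizing chain with the same ends differ by lenses. These lenses lift to $\Sh$ by Lemma \ref{lem-lens}(2), so the ends of the arc are joined in the graph.

After composing $\delta_1$ with an element of $G$, we have therefore $\delta_1=\delta_2$ at all the vertices of $\Sh$. Let $z$ lie on an $\alpha$-separatrix of a vertex $p$ and on a $\beta$-separatrix of a vertex $q$. For $i=1,2$, the point $\delta_i(z)$ is the unique intersection of the $\alpha$-line of $\delta_i(p)$ with the $\beta$-line of $\delta_i(q)$. Hence $\delta_1(z)=\delta_2(z)$. Such points $z$ are dense by minimality, so $\delta_1=\delta_2$ and $g_1=g_2$.

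\medskip
\noindent\textbf{Step 6.} \emph{Standard singularities.}

Assume that $\Sigma_1\neq\varnothing$. The orbifold obtained from $S$ by giving order two to the points of $\Sigma_1$ is hyperbolic. By Selberg's lemma there is a finite regular cover $S'\to S$, branched with order two over each point of $\Sigma_1$ and nowhere else. The lifts $g_i'$ of the $g_i$ are minimal by Paragraph \ref{par-flat}, and have only saddles.

At a point of degree two, every past quadrant is adjacent to every future quadrant. A timelike curve of $S'$ can therefore be pushed off the preimage of $\Sigma_1$, with an arbitrarily small change of length. So a class $\mathsf{a}'$ of $S'$ is timelike if and only if some timelike class $\mathsf{a}$ of $S\setminus\Sigma_1$ has a closed lift in $\mathsf{a}'$, and $\Lsp^{g'_i}(\mathsf{a}')$ is the supremum of $\Lsp^{g_i}(\mathsf{a})$ over these classes. Hence $\Lsp^{g'_1}=\Lsp^{g'_2}$, and Steps 1 to 5 give an isometry $f'$ from $g_1'$ to $g_2'$ isotopic to the identity.

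Such an isometry is unique. Indeed, let $f_0$ be an isometry of $g'_1$ isotopic to the identity, and $(u,v)$ be a flat model of $g'_1$. The form $f_0^*du-du$ has zero periods. It has thus a continuous primitive, which is constant along the dense leaves of $\Fbeta$. So $f_0^*du=du$, and likewise $f_0^*dv=dv$. Then $f_0$ is a holomorphic automorphism, isotopic to the identity, of a surface of genus at least two, and it is trivial.

By uniqueness, $f'$ commutes with the deck group, and it descends to an isometry $f$ from $g_1$ to $g_2$. For a finite regular branched cover by a surface of genus at least two, a homeomorphism having a lift isotopic to the identity is isotopic to the identity relative to the branch points \cite{MH75}. Applied to $f$, this concludes the proof of Theorem \ref{thmA}.\qed

\section{Isospectral deformations}\label{sec-deformations}

\subsection{Variable curvature}

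\begin{lemma}\label{lem-spacelike}
A minimal de-Sitter torus with one singularity has a simple closed spacelike geodesic avoiding the singularity.
\end{lemma}
\begin{proof}
A flat model is $\R^2/\Lambda$, with the singularity at $0$ and no non-zero lattice point on the axes. Take a maximal box $(-u_0,u_0)\times(-v_0,v_0)$ containing no non-zero lattice point. It has a lattice point on a vertical side and one on a horizontal side. They cannot both have positive slope, since their sum or their difference would be in the box. One of them is therefore the diagonal, of negative slope, of a lightlike rectangle whose interior embeds in the torus and avoids the singularity. This rectangle develops onto a convex quadrilateral of a projective chart. Its diagonal gives a simple spacelike saddle connection $\sigma$, of length $\ell<\pi$.

Cutting along $\sigma$ yields an annulus $\mathcal{A}$, with a past and a future boundary component, each having one corner. Its holonomy $\rho\in G$ is non-trivial, since it exchanges neither end of a developed copy of $\sigma$ with itself but sends one to the other. Let $z\neq0$ be a vector fixed by $\rho$. The function $\phi=\langle\cdot,z\rangle$ is well defined on $\mathcal{A}$. Checking the elliptic, parabolic and hyperbolic cases, one finds $\kappa>0$ such that
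\[
 \langle p,\rho p\rangle=1-\kappa\left(\phi(p)^2-\langle z,z\rangle\right)\qquad\text{for all }p\in\dS .
\]
At both corners the left-hand side is $\cos\ell$. The values $\phi_\pm$ of $\phi$ at the two corners thus satisfy $\phi_+^2=\phi_-^2>\langle z,z\rangle$. A point of a boundary component develops to $\mu p+\nu\rho p$, where $p$ is a developed corner and where $\mu,\nu\geq0$ depend only on the position along $\sigma$ and satisfy $\mu+\nu\geq1$. So $\phi=(\mu+\nu)\phi_\pm$ along the boundary, and $\phi^2>\langle z,z\rangle$ there.

In $\dS$, the set $\{\phi^2=\langle z,z\rangle\}$ is empty or is a union of lightlike lines. If it met $\mathcal{A}$, some lightlike leaf would avoid $\sigma$, which minimality forbids. Hence the gradient of $\phi$, whose squared norm is $\langle z,z\rangle-\phi^2$, is timelike on $\mathcal{A}$. Up to changing the sign of $z$, the function $\phi$ increases strictly along causal curves.

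Each point of the future boundary is reached by an $\alpha$-segment from the past boundary. The minima of $\phi$ on the two boundary components are therefore different, and $\phi_+\neq\phi_-$. So $\phi_+=-\phi_-\neq0$, and $\phi$ has opposite signs on the two components. The set $\{\phi=0\}$ is then a non-empty compact curve in the interior of $\mathcal{A}$. It is spacelike, and it is geodesic because $\phi$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In Fermi coordinates, a collar $[-t_0,t_0]\times\R/\ell\Z$ of the closed geodesic has the metric $-dt^2+\cosh^2t\,ds^2$. Let $\eta\neq0$ be a small, smooth, \emph{odd} function with compact support in $(-t_0,t_0)$, and put $N=1+\eta$. Define $g_\eta$ to be $g$ outside of the collar, and
\[
 g_\eta=-N(t)^2dt^2+\cosh^2t\,ds^2
\]
inside. Its curvature in the collar is $(N\cosh t)^{-1}(\sinh t/N)'$, which is positive for small $\eta$. If it were identically $1$, then $\sinh^2t\,(N^{-2}-1)$ would be constant, hence zero, and $\eta$ would vanish. The area is unchanged since $\eta$ is odd.

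The function $t$ increases along causal curves, so a closed timelike curve meets the collar in arcs crossing it. The timelike geodesic crossing the collar with momentum $J=\cosh^2t\,\dot s$ has length and displacement in $s$ respectively equal to
\[
 \int_{-t_0}^{t_0}\frac{N\cosh t\;dt}{\sqrt{J^2+\cosh^2t}}
 \qquad\text{and}\qquad
 \int_{-t_0}^{t_0}\frac{J\,N\,dt}{\cosh t\,\sqrt{J^2+\cosh^2t}}.
\]
Neither depends on $\eta$, again because $\eta$ is odd. As $J$ runs over $\R$, the displacement takes every value strictly between those of the two lightlike directions, which do not depend on $\eta$ either. These are all the displacements of timelike arcs. Finally these geodesics are maximizing in their homotopy class with fixed ends, since the length $\int\sqrt{N^2-\cosh^2t\,s'(t)^2}\,dt$ is concave in the function $s$.

Any crossing timelike arc for one of the two metrics can thus be replaced by a homotopic timelike arc for the other, with the same ends and at least as long. Hence $\Lsp^{g_\eta}=\Lsp^g$. The holonomies of the lightlike foliations across the collar are unchanged, so minimality is preserved.

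Lemma \ref{lem-spacelike} shows that this applies to every minimal torus with one singularity. In each higher genus there is a square-tiled surface with a single vertex, that is, a cover of the torus branched over one point which has a single preimage. We pull back a minimal torus by this cover. The result is minimal and has a simple closed spacelike geodesic.
\end{proof}

\subsection{Constant curvature: proof of Theorem \ref{thmC}}

\subsubsection{Construction}
Take a square-tiled surface of the given genus with a single vertex. Cut each square along a diagonal, and apply a linear map so that all the edges have positive slope, that is, are timelike for $-du\,dv$. Replace each flat triangle by the timelike triangle of $\dS$ whose side lengths are a fixed small multiple of the flat ones. We call these the \emph{base triangles}. They are close to the flat ones after rescaling, so $du+dv$, transported by barycentric coordinates, is a closed form positive on causal vectors.

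Let $a,b>0$ be small. For an edge $e$ of length $\ell_e$, take two mirror copies of the triangle with sides $a,b,\ell_e$, and glue them along their two short sides. We obtain a \emph{spindle}, with two long sides going from its \emph{bottom} to its \emph{top}, and with a standard singularity $f_e$ at its centre. We cut the surface along each edge and insert the corresponding spindle. This defines a triangulated singular de-Sitter structure $g_{a,b}$.

In each half of a spindle, the orthogonal projection on the long side increases strictly along causal curves, and the two projections agree on the short sides. Collapsing the spindles in this way and pulling back $du+dv$, we get a piecewise smooth closed form which is positive on causal vectors of $g_{a,b}$. Every point is in the causal future and in the causal past of the base vertex, so any point is joined to any other by a causal curve.

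\subsubsection{Causal geodesics}
\emph{If $a$ and $b$ are small enough, the only causal saddle connections of $g_{a,b}$ are the edges of its triangulation, and no closed timelike geodesic avoids the singularities.}

Let $A$ and $B$ be the angles of a half-spindle at its bottom and top. As $a,b\to0$, both tend to infinity by \eqref{eq-source}. Moreover the past of $f_e$ meets a long side in a segment shrinking to the bottom, and its future meets it in a segment shrinking to the top. We say that a causal geodesic \emph{passes above} $f_e$ if it crosses the open edge from $f_e$ to the top. The angle of a lightlike geodesic with an edge is taken to be infinite. The following three facts come from \eqref{eq-GB} and from the causal relations inside a triangle.
\begin{enumerate}
\item A geodesic which passes above $f_e$, or which starts from $f_e$ and is not an edge, leaves the spindle near the top, with an angle at least $B$ with the long side. If it entered through the other long side, the exit angle exceeds the entry angle by at least $2B$. A geodesic starting from the bottom inside a half-spindle passes above $f_e$.
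\item A geodesic entering a spindle through a long side passes above $f_e$, unless it enters in the past of $f_e$ and with an angle at least $A$.
\item There are constants $\varepsilon_0,C>0$, depending only on the base triangles, with the following properties. A geodesic entering a base triangle close enough to the top of a side, with a large enough angle, meets no vertex of the triangle and leaves it at distance at least $\varepsilon_0$ from the bottom of the exit side. A geodesic starting from a vertex inside a base triangle leaves it either at distance at least $\varepsilon_0$ from the bottom of the exit side, or with an angle at most $C$. The entry and exit angles of a timelike geodesic crossing a base triangle differ by at most $C$.
\end{enumerate}
To check (3), write the base triangle as $(x,m,y)$. A geodesic entering near $y$ leaves near $y$. One entering near $m$ through $[x,m]$ with a large angle is close to the future lightlike ray from $m$, which meets $[x,y]$ at an interior point. A geodesic starting from $m$ leaves in the future of $m$, and one starting from $x$ crosses $[m,y]$ with a bounded angle. The last property is \eqref{eq-GB} for the corner cut off by the geodesic.

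For small $a$ and $b$, these facts show by induction that a geodesic which has passed above one centre passes above the centre of every later spindle, and never meets a singularity. The same holds for a causal geodesic starting from a singularity which is not an edge. This proves the first claim.

A closed timelike geodesic avoiding the singularities has to cross spindles. If it passes above a centre once, it always does, and its entry angle grows by at least $2B-C>0$ from each spindle to the next. This is impossible for a closed geodesic. Otherwise it always passes below the centres, which is excluded by reversing time. This proves the second claim.

\subsubsection{The spectrum}
Let $\mathsf{a}$ be a timelike class of $g_{a,b}$. The closed form bounds the Riemannian lengths of the causal curves in $\mathsf{a}$. A maximizing sequence therefore subconverges to a closed causal curve $\sigma$ of length at least $\Lsp^{g_{a,b}}(\mathsf{a})>0$. This curve is geodesic outside of the singularities, for otherwise a local modification would lengthen all the late terms of the sequence by a definite amount. By the previous paragraph, $\sigma$ is a closed path of future-directed edges. The class $\mathsf{a}$ is obtained by pushing it off each standard singularity that it meets, to the left or to the right.

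Conversely, every such push-off of a closed path of edges can be realized by timelike curves whose lengths tend to that of the path. So the timelike classes depend only on the triangulation, and $\Lsp^{g_{a,b}}(\mathsf{a})$ is the largest length of a closed path of edges having a push-off in $\mathsf{a}$.

A path of edges through $f_e$ uses both short edges of the spindle. Hence $\Lsp^{g_{a,b}}$ depends on $(a,b)$ only through $a+b$. For $a<b$, the shortest timelike saddle connection of $g_{a,b}$ has length $a$. Letting $a$ vary with $a+b$ fixed, we obtain pairwise non-isometric structures with the same spectrum, which concludes the proof.\qed

\end{document}
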